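# Closed-form bounds on lepton flavor violating $b\to s$ decays from muon and kaon data in a minimal abelian extension of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ABCD model, the rates of lepton flavor violating $b\to s$ decays have so far been delimited by parameter scans at $M_{Z'}=1$ and 3 TeV. We derive analytic upper bounds that hold for every gauge coupling, every charge assignment of the model, and $1\le M_{Z'}/\text{TeV}\le100$. The rates of $\mu\to3e$ and $\mu\to e$ conversion cannot be suppressed by the same choice of the family-universal coupling, which can therefore be eliminated. Adding $\Delta M_K$ gives $\bar{\mathcal B}(B_s\to\mu^-\tau^+)\le6.9\times10^{-14}$ at the neutrino best fit with $\delta=212^\circ$, whereas the scans reach $9.2\times10^{-13}$. An explicit model attains 80% of this bound. The $Z$–$Z'$ mixing implied by the Higgs charge, neglected until now, lowers the bound to $4.4\times10^{-14}$. We also give bounds for an arbitrary leptonic phase, limit the new contributions to $C_{9,10}$ to 1% of their Standard Model values at the best fit, and bound $B_s\to\mu\tau$ in the scenarios with right-handed flavor violation.

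## 1. Introduction

The Standard Model (SM) accommodates three generations and their mixing without explaining either. Flavor changing neutral currents probe possible explanations far above collider energies. Lepton flavor violating (LFV) decays are especially clean, since their SM rates are unobservably small.

The ABCD model [1] links the quark and lepton sectors through an anomaly-free $\mathrm U(1)'$ symmetry. Ref. [1] already stressed the impact of $\mu\to e$ transitions on rare meson decays. The most complete study of $b\to s\mu\tau$ is Ref. [2], summarized in Refs. [3,4]. It scans $g_{Z'}\in[0.01,0.1]$ at two masses, without right-handed flavor violation, and finds that:

- $\Delta F=2$ data allow shifts of about 10% in $C_{9,10}$;
- $\mu\to3e$ restricts $\bar{\mathcal B}(B_s\to\mu^-\tau^+)$ to about $10^{-11}$;
- conversion in titanium restricts it to $9.2\times10^{-13}$ at 1 TeV and $1.05\times10^{-13}$ at 3 TeV.

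These numbers are maxima over samples. They need not be upper bounds, because the muon amplitudes have zeros in parameter space. Here we replace them by inequalities that include those zeros, and we show that the resulting bound is nearly optimal.

Several ingredients are known. The complementarity of $\mu\to3e$ and conversion is familiar from effective field theory [5], and target-dependent blind spots occur in other models [6]. The low-energy reduction of a hypercharge coupling to an electromagnetic one is standard in kinetic mixing [7]. For generic $Z'$ models, Ref. [8] obtains limits of order $10^{-6}$ on the $\tau\mu$ modes by restricting fine-tuning in $B_s$ mixing. To our knowledge, the inequalities of Section 4 are new.

## 2. The ABCD model

A fermion of generation $i$ and hypercharge $Y$ has $\mathrm U(1)'$ charge $Y+\epsilon_i$, with $\epsilon_1+\epsilon_2+\epsilon_3=0$. Left-handed down quarks are rotated by the CKM matrix $V$, and left-handed charged leptons by the PMNS matrix $U$. In Scenario A the right-handed couplings are flavor diagonal. Scenario B adds right-handed flavor violation for quarks, and Scenario C adds it for leptons as well [1].

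We set $\Lambda=100$ TeV and multiply all $Z'$ couplings by $\Lambda/M_{Z'}$. Define

$$x_i=\frac{g_{Z'}\Lambda}{M_{Z'}}\,\epsilon_i,\qquad \xi=x_2-x_3,\qquad \chi=x_1-x_2 .$$

Anomaly cancellation gives $x_1=(\xi+2\chi)/3$ and $x_2=(\xi-\chi)/3$. By unitarity, the off-diagonal couplings of Ref. [1] are

$$\Delta^{ij}=\chi V_{ui}^*V_{uj}-\xi V_{ti}^*V_{tj},\qquad \Delta^{\ell\ell'}=\chi U_{\ell1}U_{\ell'1}^*-\xi U_{\ell3}U_{\ell'3}^* .\tag{1}$$

Let $t_i=U_{ei}U_{\mu i}^*$ and $w_i=U_{\mu i}U_{\tau i}^*$. Then

$$E\equiv\Delta^{e\mu}=-t_3(\xi-\zeta\chi),\qquad \Delta^{\mu\tau}=-w_3(\xi-w\chi),\tag{2}$$

where $w=w_1/w_3$ and, in the standard parametrization,

$$\zeta=\frac{t_1}{t_3}=-c_{12}^2-Ae^{i\delta},\qquad A=\frac{s_{12}c_{12}c_{23}}{s_{13}s_{23}} .$$

We treat the diagonal couplings in two ways.

**Case I** neglects $Z$–$Z'$ mixing, as in Refs. [1–4]. The universal part of the coupling is $yY$, with $y=g_{Z'}\Lambda/M_{Z'}$.

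**Case II** includes the mixing. Invariance of the diagonal Yukawa couplings requires the Higgs doublet to carry $\mathrm U(1)'$ charge $1/2$ [1]. The neutral mass terms are therefore

$$\tfrac18v^2(g_ZZ-g_{Z'}Z')^2+\tfrac12M_{Z'}^2Z'^2 .$$

The substitution $Z=\hat Z+(g_{Z'}/g_Z)Z'$ diagonalizes them, and kinetic terms do not matter at zero momentum. Exchange of $\hat Z$ reproduces the SM. The $Z'$ charge becomes

$$Y+\epsilon_i+T_3-s_W^2Q=c_W^2Q+\epsilon_i .$$

The universal part is now $yQ$, with $y=c_W^2g_{Z'}\Lambda/M_{Z'}$, and Eq. (1) is unchanged. Kinetic mixing with hypercharge would only redefine $y$.

In both cases the electron couplings are $\ell_{L,R}=e_{L,R}-q_{L,R}\,y$, where

$$e_L=\left(\tfrac13-s_{13}^2\right)\xi+\left(|U_{e1}|^2-\tfrac13\right)\chi,\qquad e_R=\tfrac13(\xi+2\chi).\tag{3}$$

Here $(q_L,q_R)=(\frac12,1)$ in Case I and $(1,1)$ in Case II.

We use both normal-ordering fits of NuFit-6.0 [9]. Set 1 includes the Super-Kamiokande atmospheric data, and set 2 does not. "Best fit" below means set 1 with $\delta=212^\circ$.

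| Set | $s_{12}^2$ | $s_{23}^2$ | $s_{13}^2$ | $\delta$ (degrees) | $\lvert t_3\rvert$ | $\lvert w_3\rvert$ | $A$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.308 | 0.470 | 0.02215 | $212^{+26}_{-41}$ | 0.1009 | 0.4880 | 3.294 |
| 2 | 0.307 | 0.561 | 0.02195 | $177^{+19}_{-20}$ | 0.1097 | 0.4854 | 2.754 |

## 3. Observables

We work at tree level and neglect $m_e$ and $|V_{td}|^2$.

**$B_s\to\mu^-\tau^+$.** For left-handed couplings, Eq. (49) of Ref. [2] becomes $\bar{\mathcal B}=K_s|\Delta^{sb}\Delta^{\mu\tau}|^2$, with

$$K_s=\frac{\tau_{B_s}f_{B_s}^2\,\lambda^{1/2}(m_{B_s}^2,m_\tau^2,m_\mu^2)\left[m_{B_s}^2(m_\tau^2+m_\mu^2)-(m_\tau^2-m_\mu^2)^2\right]}{64\pi(1-y_s)\,m_{B_s}^3\Lambda^4}=8.75\times10^{-11}.$$

Here $\lambda$ is the Källén function, $\tau_{B_s}=1.520$ ps, $f_{B_s}=230.3$ MeV and $y_s=0.061$.

Over the CKM ranges of Ref. [3], $|V_{ts}V_{tb}|\le0.0415$ and $|V_{us}V_{ub}|\le0.023\times0.0415$. Also, $|w_1|\le(1-|U_{e1}|^2)/2$ gives $|w|\le0.332$ for every $\delta$. Hence

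$$\bar{\mathcal B}\le\mathcal NF^2,\qquad F\equiv(|\xi|+0.023|\chi|)\,|\xi-w\chi|\le(|\xi|+0.023|\chi|)(|\xi|+0.332|\chi|).\tag{4}$$

The prefactor $\mathcal N=K_s(0.0415)^2|w_3|^2$ is $3.59\times10^{-14}$ for set 1 and $3.55\times10^{-14}$ for set 2.

**$\mu\to3e$.** The contact-interaction formula of Ref. [1] gives

$$\mathcal B_{3e}=\kappa_3|E|^2\left(2\ell_L^2+\ell_R^2\right),\qquad \kappa_3=\frac1{8G_F^2\Lambda^4}=9.188\times10^{-12}.\tag{5}$$

**$\mu\to e$ conversion.** For operators $C_N(\bar e\gamma^\alpha P_L\mu)(\bar N\gamma_\alpha N)$, the coherent rate is $4m_\mu^5|C_pV^p+C_nV^n|^2$ [10].

The vector couplings of the $u$ and $d$ quarks are $\frac5{12}y+x_1$ and $-\frac1{12}y+x_1-\frac12|V_{cd}|^2\chi$ in Case I. In Case II the coefficients of $y$ are $\frac23$ and $-\frac13$. Summing over valence quarks, with $f=V^p/(V^p+V^n)$, we obtain

$$\mathrm{CR}=\kappa\,|E|^2(hy+\xi+\nu\chi)^2,\qquad \kappa=\frac{4m_\mu^5(V^p+V^n)^2}{\Gamma_{\rm capt}\Lambda^4}.\tag{6}$$

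Here $\nu=2-(1-f/2)|V_{cd}|^2$, while $h=\frac14+\frac f2$ in Case I and $h=f$ in Case II. The nuclear inputs are those of Ref. [10]:

| Target | $V^p$ | $V^n$ | $\Gamma_{\rm capt}$ ($10^6\,\mathrm s^{-1}$) | $f$ | $\nu$ | $\kappa$ |
|---|---|---|---|---|---|---|
| Au | 0.0974 | 0.146 | 13.07 | 0.4002 | 1.959 | $3.627\times10^{-9}$ |
| Ti | 0.0396 | 0.0468 | 2.59 | 11/24 | 1.961 | $2.306\times10^{-9}$ |

**$\Delta M_K$.** In Scenario A [11],

$$\Delta M_K^{Z'}=\frac{F_K^2\hat B_Km_K\,\eta}{3\Lambda^2}\,\mathrm{Re}\,(\Delta^{sd})^2 .\tag{7}$$

We take $F_K=155.7$ MeV and $\hat B_K=0.75$. The QCD factor is $\eta\simeq0.57$ at 1 TeV and scales as $\alpha_s(M_{Z'})^{2/7}$, so $\eta\ge0.50$ up to 100 TeV.

## 4. Analysis and results

We impose three conditions:

- $\mathcal B_{3e}\le1.0\times10^{-12}$ [12];
- $\mathrm{CR}(\mathrm{Au})\le7\times10^{-13}$ [13];
- $|\Delta M_K^{Z'}|\le0.25\,\Delta M_K^{\rm exp}$, with $\Delta M_K^{\rm exp}=3.484\times10^{-15}$ GeV.

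The first two are the current limits [14]. The third is the 25% window of Refs. [2–4], normalized to the measured value. As in those papers, limits are treated as sharp cuts. The PMNS angles and the hadronic and nuclear inputs are kept at their central values. All numbers follow by substitution in the displayed formulas.

### 4.1 Eliminating the universal coupling

Put $N^2=2q_L^2+q_R^2$. Completing the square in $y$ gives

$$2\ell_L^2+\ell_R^2=N^2(y-y_e)^2+\frac2{N^2}(q_Re_L-q_Le_R)^2,\qquad y_e=\frac{2q_Le_L+q_Re_R}{N^2}.\tag{8}$$

Thus $\mu\to3e$ is smallest at $y=y_e$, while conversion in gold vanishes at $y_A=-(\xi+\nu\chi)/h$. For small $\chi$ these two values have opposite signs. By Eqs. (5) and (6), the muon limits imply

$$|E|\,|y-y_e|\le\frac{\sigma_3}N,\qquad |E|\,|y-y_A|\le\frac{\sigma_A}h,\tag{9}$$

where $\sigma_3=(10^{-12}/\kappa_3)^{1/2}=0.3299$ and $\sigma_A=(7\times10^{-13}/\kappa_{\rm Au})^{1/2}=0.01389$.

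Write $y_e-y_A=P(\xi+k\chi)$. Adding the two inequalities and using the triangle inequality removes $y$:

$$\boxed{\;|\xi-\zeta\chi|\,|\xi+k\chi|\le R^2\equiv\frac{1}{P|t_3|}\left(\frac{\sigma_3}N+\frac{\sigma_A}h\right)\;}\tag{10}$$

| Case | $N^2$ | $h$ | $P$ | $k$ | $R^2$ (set 1) | $R^2$ (set 2) |
|---|---|---|---|---|---|---|
| I | 3/2 | 0.4501 | 2.652 | 1.896 | 1.122 | 1.032 |
| II | 3 | 0.4002 | 2.818 | 1.898 | 0.792 | 0.728 |

The last term of Eq. (8) gives a second constraint, which we use in Section 4.5:

$$|\xi-\zeta\chi|\,|q_Re_L-q_Le_R|\le\frac{N\sigma_3}{\sqrt2\,|t_3|}.\tag{11}$$

### 4.2 Upper bounds in Scenario A

**The kaon constraint.** Eq. (7) gives $|\mathrm{Re}\,(\Delta^{sd})^2|\le(0.0760)^2$, and hence $|\mathrm{Re}\,\Delta^{sd}|\le0.0760+|\mathrm{Im}\,\Delta^{sd}|$. The product $V_{us}^*V_{ud}=0.2195$ is real, and $|V_{ts}V_{td}|<4\times10^{-4}$. Eq. (1) then yields

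$$|\chi|\le0.347+0.003|\xi| .$$

Suppose $|\xi|>2.6$. Since $|\zeta|<4$ and $k<1.9$, the two factors in Eq. (10) would exceed $1.18$ and $1.92$, which is impossible. Therefore $|\xi|\le2.6$ and

$$|\chi|\le D\equiv0.355 .\tag{12}$$

**Arbitrary $\delta$.** Let $\zeta_1=\mathrm{Re}\,\zeta$. We claim that

$$\boxed{\;|\xi|\le\xi_{\max}=\frac D2|k-\zeta_1|+\sqrt{R^2+\frac{D^2}4(k+\zeta_1)^2}\;}\tag{13}$$

Eq. (10) is even under $(\xi,\chi)\to(-\xi,-\chi)$, so suppose $\xi>\xi_{\max}$. Since $\xi_{\max}\ge D\max(k,|\zeta_1|)$, both $\xi-\zeta_1\chi$ and $\xi+k\chi$ are positive for $|\chi|\le D$. The logarithm of their product is concave in $\chi$, so the product is smallest at an endpoint $\chi=\pm D$. There it equals

$$\left[\xi\pm\tfrac D2(k-\zeta_1)\right]^2-\tfrac{D^2}4(k+\zeta_1)^2>R^2 .$$

Since $|\xi-\zeta\chi|\ge\xi-\zeta_1\chi$, this contradicts Eq. (10) and proves the claim.

Eqs. (4), (12) and (13) bound the branching ratio in closed form. The bound holds also at $\sin\delta=0$, where $E$ can vanish. Since $\xi_{\max}$ is convex in $\zeta_1$, a range of $\delta$ requires only the two extreme values of $\cos\delta$. This gives the last three rows of Table 1.

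**Best fit.** Here $\zeta=2.101+1.746i$ and $w=-0.306+0.075i$, and keeping the imaginary parts improves the bound. Values in brackets refer to Case II. Set $r=\chi/\xi$ and

$$G(r)=|1-\zeta r|^2(1+kr)^2 ,$$

so that Eq. (10) reads $\xi^2\sqrt{G(r)}\le R^2$. Differentiation gives

$$G'(r)=2(1+kr)\left[2k|\zeta|^2r^2+(|\zeta|^2-3k\zeta_1)r+k-\zeta_1\right].$$

In both cases the only critical points are the zero at $r=-1/k$, a maximum at $r=-0.037$, and a minimum at $r=0.196$.

Write $F=\xi^2\varphi(r)$, with $\varphi=(1+0.023|r|)|1-wr|$. As $r$ goes from $0$ to $-1$, $\varphi$ decreases from 1, and $\varphi(-\frac14)=0.929$. We consider four ranges.

1. For $r\ge0$, we have $\sqrt G\ge0.933$, so $|\xi|\le1.097$ [0.922]. Eqs. (4) and (12) give $F\le1.343$ [0.967].
2. For $-\frac14\le r<0$, we have $\sqrt G\ge\sqrt{G(-1/4)}>0.833$. Thus $F\le\xi^2\le1.348$ [0.952].
3. For $-1\le r<-\frac14$, suppose $|\xi|>\xi_0=1.22$ [1.09]. Eq. (12) puts $r$ in $[-D/\xi_0,0]$, where $\sqrt G\ge0.757$ [0.678]. Then $\xi^2\sqrt G>1.126$ [0.805], which exceeds $R^2$. Hence $|\xi|\le\xi_0$ and $F\le0.929\,\xi_0^2=1.383$ [1.104].
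4. For $r<-1$ or $\xi=0$, we have $|\xi|\le D$ and $F<0.18$.

Substituting the largest value of $F$ in Eq. (4) gives

$$\bar{\mathcal B}(B_s\to\mu^-\tau^+)\le6.9\times10^{-14}\quad\text{(Case I)},\qquad \le4.4\times10^{-14}\quad\text{(Case II)}.\tag{14}$$

| PMNS input | Max. $\lvert\xi\rvert$ (I) | $10^{14}\bar{\mathcal B}$ (I) | Max. $\lvert\xi\rvert$ (II) | $10^{14}\bar{\mathcal B}$ (II) |
|---|---|---|---|---|
| Set 1, $\delta=212^\circ$ | 1.22 | **6.9** | 1.09 | **4.4** |
| Set 2, $\delta$ within $1\sigma$ | 1.265 | 11.1 | 1.135 | 7.3 |
| Set 1, $\delta$ within $1\sigma$ | 1.452 | 18.9 | 1.321 | 13.2 |
| Either set, any $\delta$ | 2.167 | 89 | 2.009 | 67 |

*Table 1. Upper bounds on $\bar{\mathcal B}(B_s\to\mu^-\tau^+)$ in Scenario A, for all $g_{Z'}$ and $\epsilon_i$ and for $1\le M_{Z'}/\text{TeV}\le100$. The scan maxima of Refs. [2–4], which refer to Case I, are 92 at 1 TeV and 10.5 at 3 TeV in the same units.*

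In Scenario A one coefficient controls all $b\to s\mu\tau$ modes, so their rates stand in fixed ratios. The first column of results in Table 2 of Ref. [3] gives $\bar B\to\bar K^*\mu\tau$ and $B_s\to\phi\mu\tau$ rates of at most 1.4 and 1.65 times the $B_s\to\mu\tau$ rate. With these ratios, Eq. (14) implies

$$\mathcal B(\bar B\to\bar K^*\mu^-\tau^+)\le9.7\ [6.2]\times10^{-14},\qquad \mathcal B(B_s\to\phi\mu^-\tau^+)\le11.4\ [7.3]\times10^{-14}.$$

### 4.3 Optimality and comparison with the scans

**Optimality.** Take Case I at the best fit, with the largest $|V_{cb}|$ and

$$(\epsilon_1,\epsilon_2,\epsilon_3)=\tfrac1{41}(-7,-4,11),\qquad g_{Z'}=0.089,\qquad M_{Z'}=3\ \text{TeV}.$$

Then $(\xi,\chi,y)=(-1.0854,-0.2171,2.967)$. Eqs. (5)–(7) give

$$\mathcal B_{3e}=0.97\times10^{-12},\qquad \mathrm{CR}(\mathrm{Au})=6.1\times10^{-13},\qquad \mathrm{CR}(\mathrm{Ti})=1.0\times10^{-13},$$

and an 11% shift of $\Delta M_K$. All three conditions hold, and $\bar{\mathcal B}=5.6\times10^{-14}$. Under these conditions the Case I bound in Eq. (14) cannot be lowered by more than 20%.

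The weakening of the bound near $\delta=180^\circ$ is also real. For set 1 with that phase, the point $(\xi,\chi,y)=(-1.385,-0.32,3.93)$ satisfies the three conditions and gives $\bar{\mathcal B}=1.5\times10^{-13}$.

**The $\mu\to3e$ entry.** For $\chi=0$ in Case I, Eq. (11) alone gives $\bar{\mathcal B}\le1.4\times10^{-11}$ for set 1 and $1.15\times10^{-11}$ for set 2. This agrees with the $(1.1\text{–}1.2)\times10^{-11}$ found in the scans, and checks our normalization.

**The titanium entry.** This entry is not a bound from titanium alone. For $\epsilon_1=\epsilon_2=-23/144$, Eq. (6) gives $\mathrm{CR}(\mathrm{Ti})=0$ in Case I. With $g_{Z'}=0.1$ and $M_{Z'}=1$ TeV, the $Z'$ adds only about 2% to the top-quark contribution to each $\Delta F=2$ amplitude, with the same phase. Yet $\bar{\mathcal B}=1.9\times10^{-11}$, twenty times the scan maximum. This point is excluded by $\mu\to3e$. The two muon processes are therefore complementary, although the scans suggest a hierarchy.

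**Size of the improvement.** At the best fit, our Case I bounds lie below the 1 TeV scan maxima by a factor of 13 for $B_s\to\mu\tau$ and 5 for the semileptonic modes. The factors differ because the published 1 TeV entries do not follow the fixed ratios above. The Case II factors are 21 and 8. Relative to the 3 TeV maximum, the gain is 1.5 in Case I and 2.4 in Case II.

For set 2, the Case I bound is eight times below the 1 TeV maximum and essentially equal to the 3 TeV one. The Case II bound is below both. Every entry of Table 1, including that for arbitrary $\delta$, is below the 1 TeV maximum.

### 4.4 Lepton flavor conserving decays

For any charged lepton with diagonal couplings $\ell'_{L,R}$, matching gives

$$|C_{9,10}^{\rm NP}|=\frac{\sqrt2\,\pi}{G_F\alpha\Lambda^2}\,\frac{|\Delta^{sb}|}{|V_{ts}V_{tb}|}\,\frac{|\ell'_R\pm\ell'_L|}2\le\frac{S\,(|y|+\max_i|x_i|)}{197}.$$

Here $\alpha=1/133$, and $S=|\xi|+0.025|\chi|$ covers the full CKM range. At the best fit, Section 4.2 gives $S\le1.23$, $\max_i|x_i|\le0.94$ and $|y_A|\le4.8$.

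It remains to control $y-y_A$. The quantity $\mathrm{Im}\,\zeta$ is proportional to the Jarlskog invariant [15]. When it is nonzero, $E$ cannot be tuned away, because

$$|\xi-\zeta\chi|\ge|\mathrm{Im}\,\zeta|\,\max\left(|\chi|,\,|\xi|/|\zeta|\right).$$

This gives $S\le15.7|E|$, and Eq. (9) then gives $S|y-y_A|\le0.55$. Hence, in both cases and for $\ell=e,\mu,\tau$,

$$|C_{9,10}^{\rm NP}|\le\frac{1.23\,(4.8+0.94)+0.55}{197}<0.04 .\tag{15}$$

This is 1% of the SM coefficients, ten times less than the shift allowed by $\Delta F=2$ data alone [2].

### 4.5 Right-handed flavor violation

Ref. [2] sets Scenario C aside as not efficiently constrained. We treat Scenarios B and C as parametrized in Ref. [1], to first order in the right-handed angles.

The diagonal couplings are then unchanged. A right-handed $\mu e$ coupling adds non-negative terms to Eqs. (5) and (6), since the two electron chiralities do not interfere. Eqs. (10) and (11) therefore remain valid. Eq. (12) does not, and we use no $\Delta F=2$ input.

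At the best fit, Eq. (11) reads

$$|\xi-\zeta\chi|\,|0.1445\,\xi+0.0100\,\chi|\le2.84\ \ \text{(I)},\qquad |\xi-\zeta\chi|\,|0.0222\,\xi+0.3233\,\chi|\le4.01\ \ \text{(II)}.$$

For $-0.57\le r\le-0.49$ we have $|1-\zeta r|\ge2.20$, so these inequalities give $\xi^2\le13.4$ in both cases. Outside that interval, the critical points of $G$ show that $\sqrt G\ge0.154$, and Eq. (10) gives $\xi^2\le7.3$.

For $|r|\ge0.57$ we have $|r^{-1}-\zeta|\,|r^{-1}+k|\ge1.745\times0.141$, so Eq. (10) gives $\chi^2\le4.6$. For smaller $|r|$, $|\chi|\le0.57|\xi|$. Altogether,

$$|\xi|\le3.7,\qquad|\chi|\le2.2 .$$

The new couplings have moduli $|\Delta_R^{sb}|=|\tilde s_{23}\xi|$ and $|\Delta_R^{\mu\tau}|=|\tilde t_{23}\xi|$ [1]. In Eq. (49) of Ref. [2], interference between the two lepton chiralities raises the rate by at most the factor

$$1+\frac{2m_\tau m_\mu m_{B_s}^2}{m_{B_s}^2(m_\tau^2+m_\mu^2)-(m_\tau^2-m_\mu^2)^2}<1.14 .$$

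It follows that

$$\bar{\mathcal B}\le1.14\,K_s\left(|\Delta^{sb}|+|\Delta_R^{sb}|\right)^2\left(|\Delta^{\mu\tau}|^2+|\Delta_R^{\mu\tau}|^2\right)\le1.9\times10^{-8}\,(0.043+|\tilde s_{23}|)^2(0.35+\tilde t_{23}^{\,2}).\tag{16}$$

For angles up to 0.1 this is $1.4\times10^{-10}$, whatever the right-handed phases and however finely meson mixing is tuned. Eqs. (10) and (11) are homogeneous, so improving both muon limits by a common factor lowers Eq. (16) by that factor.

## 5. Conclusions

In the ABCD model, $\mu\to3e$ and $\mu\to e$ conversion combine into a constraint, Eq. (10), that involves only the differences between the family charges. Together with $\Delta M_K$, it turns the scan ranges for $b\to s\mu\tau$ into upper bounds over the whole parameter space of Scenario A.

At the neutrino best fit, $\bar{\mathcal B}(B_s\to\mu^-\tau^+)$ is at most $6.9\times10^{-14}$, or $4.4\times10^{-14}$ with $Z$–$Z'$ mixing. For any leptonic phase it stays below $9\times10^{-13}$. These are tree-level results at central values of the remaining inputs, and Eqs. (10) and (13) allow them to be updated directly.

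Eqs. (14)–(16) use the best-fit phase. At that phase, Scenario A cannot change $C_{9,10}$ by more than 1%. Small right-handed mixing also leaves $B_s\to\mu\tau$ far below the projected sensitivity of about $10^{-6}$ [14], so an observation of this decay would exclude these versions of the model.

## References

[1] J. Aebischer, A. J. Buras, M. Cerdà-Sevilla and F. De Fazio, JHEP 02 (2020) 183, arXiv:1912.09308.

[2] P. Colangelo, F. De Fazio and D. Milillo, JHEP 12 (2025) 069, arXiv:2506.02552.

[3] P. Colangelo, F. De Fazio and D. Milillo, arXiv:2601.16001.

[4] D. Milillo, PoS WIFAI2025 (2026) 050, arXiv:2606.07398.

[5] A. Crivellin, S. Davidson, G. M. Pruna and A. Signer, JHEP 05 (2017) 117, arXiv:1702.03020.

[6] A. Crivellin, F. Kirk and C. A. Manzari, arXiv:2208.00020.

[7] B. Holdom, Phys. Lett. B 166 (1986) 196; K. S. Babu, C. Kolda and J. March-Russell, Phys. Rev. D 57 (1998) 6788.

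[8] A. Crivellin, L. Hofer, J. Matias, U. Nierste, S. Pokorski and J. Rosiek, Phys. Rev. D 92 (2015) 054013, arXiv:1504.07928.

[9] I. Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380.

[10] R. Kitano, M. Koike and Y. Okada, Phys. Rev. D 66 (2002) 096002, hep-ph/0203110.

[11] A. J. Buras, F. De Fazio and J. Girrbach, JHEP 02 (2013) 116, arXiv:1211.1896.

[12] U. Bellgardt et al. (SINDRUM), Nucl. Phys. B 299 (1988) 1.

[13] W. Bertl et al. (SINDRUM II), Eur. Phys. J. C 47 (2006) 337.

[14] P. S. B. Dev, arXiv:2610.17134.

[15] C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.
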